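\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\epsilon}
\newcommand{\dd}{\delta}
\newcommand{\Cox}{\hfill$\Box$}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf THE SIZE OF A TREE THAT DOMINATES A GRADED GRAPH}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vfill

\noindent{\bf ABSTRACT:}

\noindent Pemantle and Peres conjectured that a graded graph with $K$ full
paths and i.i.d.\ vertex labels is never more likely to contain a path with a
given property than are $K$ disjoint paths. At height two this is Sidorenko's
conjecture, which is false but holds once $K$ is replaced by $2K$. We show that
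in general the conjecture fails by a power of $K$: there are graded graphs with
$8^m$ paths that are dominated by no tree with fewer than $9^m$ leaves. In the
other direction, every graded graph of height $n$ is dominated by $2^nK$
disjoint paths, and by $K^{O(\log K)}$ disjoint paths whatever its height. Thus
the factor missing from the conjecture is exponential in the height. For graphs
of bounded height, the conjectured inequality does hold up to an additive error
that tends to zero as $K\to\infty$.

\vfill

\noindent Keywords: graded graph, tree, domination, target percolation,
Sidorenko's conjecture, entropy

\noindent Subject classification: Primary: 60E15; Secondary: 60K35, 05C35, 05C65.
\end{titlepage}

\section{Introduction}

Let $G$ be a {\em graded graph} of height $n$: a finite graph with vertices
arranged in levels $1,\ldots,n$, each edge being oriented from some level to
the next. A {\em full path} is an oriented path from level $1$ to level $n$.
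We write $K=K(G)$ for the number of full paths, and assume that every vertex
lies on one. Give the vertices independent labels $X(v)$ with a common law
$\mu$. For a Borel set $B\subseteq\R^n$, called the target, let $P(B;G)$ be the
probability that $(X(v_1),\ldots,X(v_n))\in B$ for at least one full path
$v_1,\ldots,v_n$. Survival probabilities in oriented percolation and
distribution functions of directed passage times are of this form.

A rooted tree with all its leaves at depth $n$ becomes a graded graph when the
root is removed. On trees, $P(B;G)$ can be computed by recursion and estimated
by potential theory \cite{Ev,Ly}. This makes it desirable to bound a general
graded graph by a tree, in a way that does not depend on the target. Following
Pemantle and Peres \cite{PP}, say that $G'$ {\em dominates} $G$ if
$P(B;G')\geq P(B;G)$ for all $\mu$ and $B$. They proved that every tree with
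$k$ leaves is dominated by $k$ disjoint paths. They also conjectured that every
graded graph $G$ is dominated by $K(G)$ disjoint paths, that is,
\begin{equation}\label{conj}
1-P(B;G)\ \geq\ \bigl(1-\mu^n(B)\bigr)^{K(G)} .
\end{equation}
See \cite[Conjecture 2]{PP} and \cite[Conjecture 3]{Pe}. For increasing
targets, (\ref{conj}) is a consequence of Harris' inequality.

It is convenient to work with the complement $D$ of $B$. Put $\dd=\mu^n(D)$,
and let $\phi(G;D)=1-P(B;G)$ be the probability that the labels along every
full path form a point of $D$.

\begin{defn}
The {\em exponent} $s(G)$ is the least $s$ such that $\phi(G;D)\geq\dd^{\,s}$
for all $\mu$ and $D$.
\end{defn}

By the theorem of Pemantle and Peres, the smallest number of leaves in a tree
dominating $G$ is $\lceil s(G)\rceil$. Their conjecture asserts that
$s(G)\leq K(G)$.

When $n=2$ this is Sidorenko's conjecture \cite{Si} on bipartite graphs, which
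was recently disproved \cite{OA}. At that height, however, it is off by at most
a factor of two: the theorem of Conlon, Fox and Sudakov \cite{CFS} gives
$s(G)\leq K+|V(G)|/2\leq 2K$. A bound $s(G)\leq CK$ for all graded graphs would
serve most of the purposes of~(\ref{conj}). So the question that remains is how
large $s(G)$ can really be. We begin with an upper bound, proved in Section~2.

\begin{thm}\label{upper}
Let $G$ be a graded graph of height $n$ with $K$ full paths. Then $s(G)$ is at
most the number of nonempty sets of vertices that are contained in some full
path. In particular,
\begin{equation}\label{up1}
s(G)\ \leq\ (2^n-1)K .
\end{equation}
Furthermore, whatever the height,
\begin{equation}\label{up2}
s(G)\ \leq\ (3K)^{1+\log_2K} .
\end{equation}
\end{thm}

Our main result, proved in Section~3, is that no constant factor repairs the
conjecture.

\begin{thm}\label{lower}
For every $m\geq1$ there is a graded graph $G_m$ of height $4m+1$ with
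$$K(G_m)=8^m \qquad\mbox{and}\qquad s(G_m)\geq 9^m .$$
Consequently, every tree that dominates $G_m$ has more than $K(G_m)^{1.056}$
leaves.
\end{thm}

Together the two theorems give the order of the factor missing
from~(\ref{conj}). With the supremum taken over graded graphs of height $n$,
$$ (9/8)^{\lfloor (n-1)/4\rfloor}\ \leq\ \sup_G\ \frac{s(G)}{K(G)}\ \leq\ 2^n .$$
(Heights not of the form $4m+1$ are reached by appending levels with one
vertex.)

\medskip
\noindent{\bf Remarks:}

\noindent 1. If $n=O(\log K)$, as in Theorem~\ref{lower}, then (\ref{up1}) is
polynomial in $K$. For example, if every vertex outside the last level has at
least two successors, then $K\geq2^{n-1}$, so (\ref{conj}) holds with $2K^2$ in
place of $K$.

\noindent 2. The full paths are the edges of an $n$-partite hypergraph, and
$s(G)$ is the partite version of its Sidorenko exponent, a quantity studied in
\cite{NS,Le}. Sidorenko \cite{Si} already knew that his inequality fails for a
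hypergraph with three edges, the loose triangle, whose exponent is four
\cite{FS}. Many more counterexamples are given in \cite{CLS}. The loose
triangle is not the set of full paths of a graded graph. Two full paths that
meet can be spliced at the meeting point, and every path so formed is counted
in $K$. This closure under splicing is the obstacle to be overcome in
Theorem~\ref{lower}. It is also the reason for~(\ref{up2}): for an arbitrary
family of $K$ paths, the exponent can be exponentially large in $K$
(Proposition~\ref{families}).

\medskip
The sets $D$ used for Theorem~\ref{lower} have small measure. In percolation
problems it is usually the target $B$ that is small. For such targets we show
in Section~4 that the conjecture is asymptotically correct, provided the height
is fixed.

\begin{thm}\label{rare}
For every $n$ and $\ee>0$ there is a $p_0>0$ such that
$$P(B;G)\ \leq\ 1-\bigl(1-\mu^n(B)\bigr)^{K(G)}+\ee$$
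whenever $G$ has height $n$ and $\mu^n(B)\leq p_0$. The same inequality holds
for all $B$ once $K(G)$ is large enough in terms of $n$ and $\ee$.
\end{thm}

We do not close the gap between Theorem~\ref{lower} and~(\ref{up2}). This and
one other question are stated at the end of the paper.

\section{Domination by disjoint paths}

\noindent{\bf Proof of Theorem~\ref{upper}:} We construct a random labeling of
large entropy in which every full path lies in $D$. Building such labelings
from conditionally independent copies is the method of Szegedy \cite{Sz}. The
auxiliary path $\xi$ below plays the part of the vertex joined to a whole side
in \cite{CFS}, and the division into heavy and light edges is borrowed from
\cite{ST}.

We may assume that the labels are uniform on a finite set $\Omega$. Indeed, any
real random variable is a function of one that is uniform on $[0,1]$. A Borel
set in $[0,1]^n$ differs by measure less than $\ee$ from a union of cubes of a
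fine grid, and this change alters $\dd$ by at most $\ee$ and $\phi(G;D)$ by at
most $K\ee$. We may also assume that $\dd>0$.

For a random vector $Y\in\Omega^k$ and a random variable $Z$, define the
entropy deficit
$$\Delta(Y\mid Z)=k\ln|\Omega|-H(Y\mid Z) ,$$
where $H$ is Shannon entropy. The deficit is nonnegative, obeys the chain rule,
and can only increase under further conditioning. If $Y$ is a random labeling
of $G$ for which every full path lies in $D$ almost surely, then bounding
$H(Y)$ by the logarithm of the size of the support gives
\begin{equation}\label{support}
\phi(G;D)\ \geq\ e^{-\Delta(Y)} .
\end{equation}

The labeling will be built in blocks. Let $a(v)$ be the number of oriented
paths from level $1$ to $v$. For each $v$ outside level $1$, choose one
predecessor $u$ with $a(u)$ maximal and call the edge $uv$ {\em heavy}. All
other edges are {\em light}. Keep only those heavy edges $uv$ for which $v$ is
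the sole successor of $u$. The components of the resulting graph are oriented
paths, possibly single vertices, and we call them {\em blocks}. An edge of $G$
may enter a block anywhere, but it can leave a block only from the last vertex.

For distinct blocks $b'$ and $b$, write $b'\prec b$ if $G$ contains an oriented
path from the last vertex of $b'$ to the last vertex of $b$. This is a strict
partial order. Let $A(b)=\{b':b'\prec b\}$. Call a set $C$ of blocks
{\em closed} if $A(b)\subseteq C$ for every $b\in C$.

Let $\xi=(\xi_1,\ldots,\xi_n)$ be uniform on $D$, and put
$I=\Delta(\xi)=\ln(1/\dd)$. We label the blocks one at a time, in an order
extending $\prec$. Suppose $b$ occupies levels $i,\ldots,j$. Given $\xi$ and
all labels assigned so far, draw the label vector $Y_b$ from the conditional
law of $(\xi_i,\ldots,\xi_j)$ given $(Y_{A(b)},\xi_{>j})$. Then
\begin{equation}\label{copy}
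\bigl(Y_{A(b)},\,Y_b,\,\xi_{>j}\bigr)\quad\mbox{has the same law as}\quad
\bigl(Y_{A(b)},\,\xi_{\geq i}\bigr).
\end{equation}

We claim that $(Y_\alpha,\xi_{>j})\in D$ almost surely for every oriented path
$\alpha$ from level $1$ to the last vertex of $b$. Let $k\in[i,j]$ be the level
at which $\alpha$ enters $b$, and let $\alpha'$ be the part of $\alpha$ before
level $k$. Either $\alpha'$ is empty, or it ends at the last vertex of an
earlier block. By induction, $(Y_{\alpha'},\xi_{\geq k})\in D$. All vertices of
$\alpha'$ lie in blocks of $A(b)$, and $\alpha$ follows $b$ from level $k$ on.
So the claim follows from~(\ref{copy}). The case $j=n$ shows that every full
path lies in $D$, and therefore (\ref{support}) applies.

It remains to bound $\Delta(Y)$. Put
$$c(b)=\Delta\bigl(Y_b\mid Y_{A(b)},\xi_{>j}\bigr).$$
By construction, this is unchanged if we also condition on the rest of $\xi$
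and on any blocks labeled before $b$. The chain rule then gives
$\Delta(Y_C\mid\xi)=\sum_{b\in C}c(b)$ for every closed set $C$. In particular
$\Delta(Y)\leq\sum_bc(b)$. Subtracting, we obtain for closed sets
$C\subseteq C'$
\begin{equation}\label{closed}
\Delta\bigl(Y_{C'\setminus C}\mid Y_C,\xi\bigr)=\sum_{b\in C'\setminus C}c(b).
\end{equation}

Let $h(b)$ be the common deficit of the two vectors in~(\ref{copy}), so that
$c(b)\leq h(b)$. If $b$ starts at level $i=1$, then
$h(b)=I+\sum_{b'\in A(b)}c(b')$. If $i>1$, let $b^-$ be the block from which
the heavy edge into the first vertex of $b$ comes. This block ends at level
$i-1$, and $C=A(b^-)\cup\{b^-\}$ is a closed subset of $A(b)$.
By~(\ref{closed}),
\begin{eqnarray*}
h(b)&=&\Delta\bigl(Y_C,\xi_{\geq i}\bigr)
   +\Delta\bigl(Y_{A(b)\setminus C}\mid Y_C,\xi_{\geq i}\bigr)\\[1ex]
&\leq&h(b^-)+\sum_{b'\in A(b)\setminus C}c(b') .
\end{eqnarray*}
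Write $b'\ll b$ if $b'\prec b$ and $b'$ is none of $b^-,(b^-)^-,\ldots\,$.
Iterating the last inequality yields
$$c(b)\ \leq\ I+\sum_{b'\ll b}c(b') .$$
By induction, $c(b)$ is at most $I$ times the number of sequences
$b_1\ll\cdots\ll b_k=b$ with $k\geq1$. Let $N$ be the total number of such
sequences, over all $b$. Then $\Delta(Y)\leq NI$, and (\ref{support}) shows
that $s(G)\leq N$.

The last vertices of $b_1,\ldots,b_k$ lie on a common full path, and the set
they form determines the sequence. This proves the first assertion of the
theorem, and with it~(\ref{up1}).

To prove~(\ref{up2}) we bound the length of a sequence and the number of
blocks. Following heavy edges backward from the last vertex of $b$, one passes
through exactly the blocks $b,b^-,(b^-)^-,\ldots\,$. Hence if $b'\ll b$, every
oriented path between their last vertices uses a light edge. Along an oriented
path, $a(v)$ is nondecreasing, stays in $[1,K]$, and at least doubles across
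each light edge. Therefore $k\leq1+\log_2K$.

The last vertex of a block lies in level $n$, or has two or more successors, or
is the tail of a light edge. There are at most $K$ vertices of the first kind.
For the second kind, let $K_i$ be the number of oriented paths from level $1$
to level $i$. Then
$$K_{i+1}-K_i=\sum_{v\mbox{\scriptsize\ in level }i}
   a(v)\bigl(\mbox{outdegree}(v)-1\bigr),$$
so the sum of $\mbox{outdegree}(v)-1$ over all $v$ outside level $n$ is less
than $K$. With the orientation reversed, the same argument bounds by $K$ the
sum of $\mbox{indegree}(v)-1$ over $v$ outside level $1$, and this sum is the
number of light edges. Thus there are at most $3K$ blocks. Padding each
sequence to length $\lfloor1+\log_2K\rfloor$ by repeating its last term, we get
$N\leq(3K)^{1+\log_2K}$. \Cox

\medskip
Nothing like (\ref{up2}) is true if only some of the full paths are counted.
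The proof also shows, in a simple setting, a mechanism used in the next
section: a few quadratic constraints can force many linear ones.

\begin{pr}\label{families}
For every even $K\geq4$ there exist a graded graph, a family of $K$ of its full
paths, and a set $D$ with the following property. The probability that all $K$
paths lie in $D$ is less than $\dd^{\,s}$ for every $s<2^K/(8K^3)$.
\end{pr}

\noindent{\bf Proof:} Index the levels by the sets $S\subseteq\{1,\ldots,K\}$
that have size $K/2$ and contain $1$. Their number $n$ satisfies
$2^{K-1}/K\leq n\leq2^{K-1}$. Any two of them cut $\{1,\ldots,K\}$ into four
nonempty parts (this family appears in \cite{KS}). Put two vertices in each
level and join consecutive levels completely. The labels at level $S$ are fair
bits $x_S$ and $x_S'$. Path $k$ takes the first vertex if $k\in S$ and the
second otherwise. Let $Y^k\in\{0,1\}^n$ be its label vector, and let
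$d_S=x_S-x_S'$.

Each of the two terms of $d_S$, and each of the four terms of $d_Sd_T$ for
$S\neq T$, involves only labels on some one path. Assign each term to such a
path. This produces linear forms $L_k$ and quadratic forms $Q_k$, with
coefficients in $\{0,\pm1\}$, for which
$$\sum_Sd_S=\sum_kL_k(Y^k),\qquad \sum_{\{S,T\}}d_Sd_T=\sum_kQ_k(Y^k),$$
the second sum being over unordered pairs of distinct sets. Setting $x=x'$
shows that $\sum_kL_k(y)=\sum_kQ_k(y)=0$ for every $y$.

Each of these $2K$ forms takes at most $4^K$ values on $\{0,1\}^n$. Let $D$ be
a largest set on which all of them are constant, so that $\dd\geq2^{-4K^2}$. If
every $Y^k$ lies in $D$, then both displayed sums vanish. Hence
$\sum_Sd_S^2=0$, an event of probability $2^{-n}$. This is less than
$\dd^{\,s}$ whenever $s<n/(4K^2)$. \Cox

\section{Graded graphs with large exponent}

\noindent{\bf Proof of Theorem~\ref{lower}:} We first describe a graph with
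eight full paths, on which one linear equation per path, together with quadratic
constraints, forces a ninth equation. We then place $m$ copies in series and
show that $8^m$ equations force $9^m$. In high dimension the quadratic
constraints cost almost nothing. That observation is Behrend's \cite{Be}, and
Behrend-type constructions were applied to the loose triangle in \cite{FS}.

Let $F$ be the following graded graph of height four. Its levels are
$$\{r,r'\},\qquad\{y_1,y_2,y_3,y_4\},\qquad\{x_1,x_2,x_3,x_4,x_5\},\qquad
\{c,c'\}.$$
Join $r$ to $y_1,y_2$ and $r'$ to $y_3,y_4$. Join $x_1,x_2,x_3$ to $c$ and
$x_4,x_5$ to $c'$. Between the middle levels put the eight edges $y(e)x(e)$
listed below. Each extends to exactly one full path, so $K(F)=8$. We also
introduce symbols for the four possible pairs of endpoints,
$$z_1=(r,c),\qquad z_2=(r,c'),\qquad z_3=(r',c'),\qquad z_4=(r',c),$$
and let $z(e)$ be the pair of endpoints of path $e$.
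$$\begin{array}{c|cc|cc|cc|cc}
e&1&2&3&4&5&6&7&8\\ \hline
y(e)&y_1&y_2&y_1&y_2&y_3&y_4&y_3&y_4\\
x(e)&x_1&x_2&x_4&x_5&x_4&x_5&x_2&x_3\\
z(e)&z_1&z_1&z_2&z_2&z_3&z_3&z_4&z_4
\end{array}$$

Let $V$ be the set of the thirteen symbols $x_i,y_i,z_i$, and let $W$ be the
real vector space with basis $V$. We regard elements of $W$ as linear forms in
thirteen unknowns. Define
$$\rho_e=x(e)+y(e)+z(e),\qquad \tau=z_1-z_2+z_3-z_4,\qquad
\theta_j=x(2j)-x(2j-1)$$
for $1\leq e\leq8$ and $1\leq j\leq4$. Let $R$ be the span of the $\rho_e$, and
let $R^+$ be the span of $R$ and $\tau$. We need two facts:
\begin{equation}\label{facts}
\theta_j-\tau\in R\ \mbox{ for every }j,\qquad\mbox{and}\qquad\dim R^+=9 .
\end{equation}
To check them, consider any solution of the eight equations $\rho_e=0$.
Subtracting equation $2j-1$ from equation $2j$ gives
$\theta_1=\theta_2=y_1-y_2$ and $\theta_3=\theta_4=y_3-y_4$. Since $\theta_2$
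and $\theta_3$ are both $x_5-x_4$, all four are equal. Equations $1,3,5,7$ give
$$\tau=-(x_1+y_1)+(x_4+y_1)-(x_4+y_3)+(x_2+y_3)=\theta_1 .$$
This proves the first fact. If also $\tau=0$, then $x_1=x_2=x_3$, $x_4=x_5$,
$y_1=y_2$ and $y_3=y_4$, and these four values determine the $z_j$. The nine
equations thus leave at most four of the thirteen dimensions, which proves the
second fact.

Now fix $m$. For ${\bf e}=(e_1,\ldots,e_m)\in\{1,\ldots,8\}^m$ and a word
$t=(t_1,\ldots,t_m)\in\{x,y,z\}^m$, write
$$t({\bf e})=\bigl(t_1(e_1),\ldots,t_m(e_m)\bigr)\in V^m .$$
Since $V^m$ is a basis of $W^{\otimes m}$, any function $u:V^m\to\R^d$ extends
to a linear map on $W^{\otimes m}$. The following lemma is the heart of the
proof.

\begin{lem}\label{forcing}
Suppose that $u:V^m\to\R^d$ satisfies:
\begin{quotation}
\noindent $(i)$ $\sum_tu(t({\bf e}))=0$ for every ${\bf e}$;

\noindent $(ii)$ for all words $t$ and $t'$, the inner product
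$\langle u(t({\bf e})),u(t'({\bf e}))\rangle$ does not depend on ${\bf e}$.
\end{quotation}
Then $u$ vanishes on the $9^m$-dimensional space $(R^+)^{\otimes m}$.
\end{lem}

\noindent{\bf Proof:} We show, by induction on the size of
$S\subseteq\{1,\ldots,m\}$, that $u$ vanishes on every product tensor having
$\tau$ in the positions of $S$ and some $\rho_{e_i}$ in each position
$i\notin S$. These tensors span $(R^+)^{\otimes m}$. For $S=\emptyset$ the
assertion is $(i)$.

Let $S$ be nonempty and fix $e_i$ for $i\notin S$. Define a linear map $u'$ on
$W^{\otimes S}$ by inserting $\rho_{e_i}$ in each position $i\notin S$ and then
applying $u$. All products below run over $i\in S$. By the induction
hypothesis, $u'$ vanishes on any tensor product of elements of $R^+$ in which
at least one factor belongs to $R$. By~(\ref{facts}), therefore,
\begin{equation}\label{same}
u'\Bigl(\bigotimes\theta_{j_i}\Bigr)=u'\bigl(\tau^{\otimes S}\bigr)
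\qquad\mbox{for all }(j_i)\in\{1,2,3,4\}^S .
\end{equation}

For $(e_i)_{i\in S}\in\{1,\ldots,8\}^S$ consider
$$q\bigl((e_i)_{i\in S}\bigr)=
\Bigl\langle u'\Bigl(\bigotimes z(e_i)\Bigr),\
u'\Bigl(\bigotimes x(e_i)\Bigr)\Bigr\rangle .$$
This is the sum of $\langle u(t({\bf e})),u(t'({\bf e}))\rangle$ over the words
$t$ that equal $z$ on $S$ and the words $t'$ that equal $x$ on $S$. By $(ii)$,
the function $q$ is constant.

Define signs by $\sigma_{2j}=(-1)^{j+1}$ and $\sigma_{2j-1}=(-1)^j$. They sum
to zero and $S$ is nonempty, so the sum of $q\prod\sigma_{e_i}$ over
$(e_i)_{i\in S}$ is zero. We evaluate this sum again by grouping, in each
position, the paths $2j-1$ and $2j$. These two paths have the same symbol
$z_j$, and
$$\sigma_{2j}\,x(2j)+\sigma_{2j-1}\,x(2j-1)=(-1)^{j+1}\theta_j .$$
Using~(\ref{same}) and then the definition of $\tau$, we find
\begin{eqnarray*}
0&=&\sum_{(j_i)}\ \prod(-1)^{j_i+1}\,
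\Bigl\langle u'\Bigl(\bigotimes z_{j_i}\Bigr),\
u'\Bigl(\bigotimes\theta_{j_i}\Bigr)\Bigr\rangle\\[1ex]
&=&\Bigl\langle u'\bigl(\tau^{\otimes S}\bigr),\
u'\bigl(\tau^{\otimes S}\bigr)\Bigr\rangle .
\end{eqnarray*}
Hence $u'(\tau^{\otimes S})=0$, which completes the induction. \Cox

\medskip
\noindent{\bf Proof of Theorem~\ref{lower} completed:} Let $G_m$ consist of a
single vertex $o$ in level $1$, followed by $m$ copies of $F$. Join $o$ to both
first-level vertices of the first copy. Join both last-level vertices of each
copy to both first-level vertices of the next. The height is $4m+1$, and the
full paths correspond to the $8^m$ sequences ${\bf e}$.

The lemma calls for one variable for each element of $V^m$, which is far more
than one per vertex. As in the representation of exchangeable arrays \cite{Al},
we index independent variables by tuples of vertices. They are stored in a
table at $o$, and each path uses its remaining labels to look up its own
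entries.

Fix positive integers $d$, $L$ and $N$, with $L$ divisible by $3^m$. Let
$\Lambda=\{-L,\ldots,L\}^d$. A label consists of a {\em name}, uniform on
$\{1,\ldots,N\}$, and an independent {\em table}. The table has an independent
entry, uniform on $\Lambda$, for each pair $(t,\kappa)$. Here $t$ is a word in
$\{x,y,z\}^m$ and $\kappa=(\kappa_1,\ldots,\kappa_m)$, where $\kappa_i$ is a
name if $t_i\in\{x,y\}$ and an ordered pair of names if $t_i=z$. The labels are
i.i.d.\ on a finite set, which may be identified with a subset of $\R$.

Given a sequence of $4m+1$ labels, split the last $4m$ into $m$ consecutive
groups of four. For each word $t$, let $U_t\in\Lambda$ be the entry
$(t,\kappa)$ of the table in the first label, where $\kappa_i$ is
\begin{quotation}
\noindent the third name in group $i$, if $t_i=x$;

\noindent the second name in group $i$, if $t_i=y$;

\noindent the pair formed by the first and fourth names in group $i$, if $t_i=z$.
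\end{quotation}
Along any one path, the $3^m$ vectors $U_t$ are independent and uniform on
$\Lambda$.

In what follows, $c_1$ and $c_2$ are positive constants depending only on $m$
and $d$. The event $\sum_tU_t=0$ has probability at least $c_1L^{-d}$. Indeed,
with probability bounded below, all the vectors but the last have every
coordinate at most $L/3^m$ in absolute value, and then some value in $\Lambda$
of the last vector cancels their sum. The Gram matrix
$(\langle U_t,U_{t'}\rangle)_{t,t'}$ takes at most $(2dL^2+1)^{9^m}$ values.
Let $D$ be the set of label sequences for which $\sum_tU_t=0$ and the Gram
matrix takes its most likely value on that event. Then
\begin{equation}\label{density}
\dd\ \geq\ c_2\,L^{-d-2\cdot9^m} ,
\end{equation}
whatever the value of $N$.

Now label $G_m$. An element of $V^m$ specifies a word $t$ and, in each copy of
$F$, a vertex or a pair of vertices. Reading their names and consulting the
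table at $o$ defines a random function $u:V^m\to\Lambda$. Along the path
${\bf e}$ we have $U_t=u(t({\bf e}))$. So if every full path lies in $D$, then
$u$ satisfies the hypotheses of Lemma~\ref{forcing}, and hence a fixed system
of $9^m$ independent linear equations. This system expresses $9^m$ of the
values of $u$ in terms of the others.

Given the names, and provided they are all distinct, the values of $u$ are
distinct entries of the table. They are then independent and uniform on
$\Lambda$, and the system holds with probability at most $|\Lambda|^{-9^m}$.
Choose $N$ so large that a repeated name has probability at most
$L^{-d\,9^m}$. Then
\begin{equation}\label{all}
\phi(G_m;D)\ \leq\ 2L^{-d\,9^m} .
\end{equation}
Substituting (\ref{density}) and~(\ref{all}) into
$\phi(G_m;D)\geq\dd^{\,s(G_m)}$ and letting $L\to\infty$ gives
$$s(G_m)\ \geq\ \frac{d\,9^m}{d+2\cdot9^m}\,.$$
Letting $d\to\infty$ shows that $s(G_m)\geq9^m$. The last assertion of the
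theorem follows because $\log_89>1.056$. \Cox

\section{Rare targets at bounded height}

\noindent{\bf Proof of Theorem~\ref{rare}:} We use the Lov\'asz local lemma in
the following form \cite[Lemma 5.1.1]{AS}. Suppose that each event $A_e$ of a
finite family is independent of the collection of all other $A_{e'}$ with
$e'\not\sim e$. If numbers $x_e\in[0,1)$ satisfy
$\PP(A_e)\leq x_e\prod_{e'\sim e}(1-x_{e'})$, then with probability at least
$\prod_e(1-x_e)$ no $A_e$ occurs.

Let $p=\mu^n(B)>0$ and $0<\ee\leq1/4$. We show that
\begin{equation}\label{poisson}
1-P(B;G)\ \geq\ e^{-Kp}-8\ee
\end{equation}
when $p$ is small enough in terms of $n$ and $\ee$. Since
$e^{-Kp}\geq(1-p)^K$ and $\ee$ is arbitrary, this gives the first assertion.
The second follows, because for $p\geq p_0$ and large $K$ we have
$(1-p)^K\leq\ee$.

Put $\ell=\ln(1/\ee)$. We may assume that $Kp\leq\ell$, as otherwise
(\ref{poisson}) is trivial. Define a decreasing sequence of thresholds by
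$$\eta_0=1,\qquad M_k=(1+1/\eta_k)^n,\qquad
\eta_{k+1}=\frac{\ee^2}{n\ell M_k}\,.$$
Let $k_0=\lceil n\ell/\ee\rceil$, and suppose that $p\leq\ee^2/(4M_{k_0})$.

The {\em weight} of a vertex is the fraction of full paths through it. The
weights sum to $n$. So for some $k<k_0$, the vertices with weight in
$(\eta_{k+1},\eta_k]$ have total weight at most $\ee/\ell$. Discard the paths
through these vertices. The probability that a discarded path lies in $B$ is at
most $Kp\ee/\ell\leq\ee$. Every vertex of a remaining path is either
{\em large}, of weight above $\eta_k$, or {\em small}, of weight at most
$\eta_{k+1}$.

Condition on the labels of the large vertices. For a remaining path $e$, let
$A_e$ be the event that it lies in $B$, and let $p_e$ be the conditional
probability of $A_e$. The random variable $p_e$ has mean $p$, and it is the
same for all paths that contain the same set of large vertices. Each level has
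at most $1/\eta_k$ large vertices, so there are at most $M_k$ such sets. By
Markov's inequality, with probability at least $1-\ee$,
\begin{equation}\label{good}
p_e\ \leq\ M_kp/\ee\ \leq\ \ee/4\qquad\mbox{for all }e .
\end{equation}

Write $e'\sim e$ if $e'\neq e$ and the two paths share a small vertex. Under
the conditioning, this relation has the independence property required by the
local lemma. When (\ref{good}) holds,
$$\sum_{e'\sim e}p_{e'}\ \leq\ n\eta_{k+1}K\cdot M_kp/\ee\ \leq\ \ee .$$
Take $x_e=(1+4\ee)p_e$, so that $x_e\leq2p_e\leq\ee/2$. Then
$\prod_{e'\sim e}(1-x_{e'})\geq1-2\ee\geq(1+4\ee)^{-1}$, and the local lemma
applies. With $T=\sum_ep_e$, the conditional probability that no $A_e$ occurs
is at least
$$\prod_e(1-x_e)\ \geq\ \exp\Bigl(-(1+\ee)\sum_ex_e\Bigr)\ \geq\
e^{-(1+6\ee)T}\ \geq\ e^{-T}-6\ee .$$
Since $\E T\leq Kp$, Jensen's inequality gives $\E e^{-T}\geq e^{-Kp}$.
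Subtracting $\ee$ for the failure of~(\ref{good}) and $\ee$ for the discarded
paths proves~(\ref{poisson}). \Cox

\medskip
\noindent{\bf Remark:} The error term in Theorem~\ref{rare} cannot be removed,
however rare the target. The following example uses a perturbation by signs, in
the manner of \cite{CLS}. Take four paths of height five, numbered $1$ to $4$,
and identify vertices as follows. At level $1$, glue path $1$ to $2$ and $3$ to
$4$. At level $2$, glue $3$ to $4$. At level $4$, glue $1$ to $3$. At level
$5$, glue $1$ to $3$ and $2$ to $4$. The resulting graded graph $G$ still has
just four full paths.

Let the labels be uniform on $[0,1]$, and let $s_i=\pm1$ record the half of the
interval containing the $i$th label. Let $D$ be the set where the third label
is at most $\dd(1+\ee s_1s_5g)$, with $g=1+s_2+s_4-4s_2s_4$. For any
$\dd\in(0,1)$ and small $\ee>0$, this set has measure $\dd$. Integrate out
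level $3$ and expand the product over the four paths. The signs at levels $1$
and $5$ kill every term except the constant one and the one of order $\ee^4$.
Averaging the latter over the unshared signs gives
$$\phi(G;D)=\dd^4\Bigl(1+\ee^4\,\E\bigl[(1+s_2)(1+s_4)g\bigr]\Bigr)
=\dd^4(1-\ee^4)<\dd^4 .$$

\medskip
\noindent{\bf Questions:}

\noindent 1. Is there a constant $C$ such that $s(G)\leq K(G)^C$ for all graded
graphs? Theorem~\ref{upper} gives a polynomial bound when the height is
$O(\log K)$, and Theorem~\ref{lower} shows that $C$ would have to be at least
$\log_89$.

\noindent 2. Does (\ref{conj}) hold with $CK(G)$ in place of $K(G)$, for an
absolute constant $C$, if one admits only targets with $\mu^n(B)\leq1/2$? Our
examples do not decide this, since the measure of $D$ tends to zero as the
ratio of the exponent to $K$ grows.

\begin{thebibliography}{99}

\bibitem{Al} Aldous, D. (1981). Representations for partially exchangeable
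arrays of random variables. {\em J. Multivariate Anal.} {\bf 11} 581--598.

\bibitem{AS} Alon, N. and Spencer, J. (2016). {\em The Probabilistic Method},
4th ed. Wiley, Hoboken.

\bibitem{Be} Behrend, F. A. (1946). On sets of integers which contain no three
terms in arithmetical progression. {\em Proc. Nat. Acad. Sci. U.S.A.} {\bf 32}
331--332.

\bibitem{CFS} Conlon, D., Fox, J. and Sudakov, B. (2010). An approximate
version of Sidorenko's conjecture. {\em Geom. Funct. Anal.} {\bf 20}
1354--1366.

\bibitem{CLS} Conlon, D., Lee, J. and Sidorenko, A. (2023). Extremal numbers
and Sidorenko's conjecture. arXiv:2307.04588.

\bibitem{Ev} Evans, S. (1992). Polar and nonpolar sets for a tree indexed
process. {\em Ann. Probab.} {\bf 20} 579--590.

\bibitem{FS} Fox, J., Sah, A., Sawhney, M., Stoner, D. and Zhao, Y. (2020).
Triforce and corners. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 169}
209--223.

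\bibitem{KS} Kleitman, D. and Spencer, J. (1973). Families of $k$-independent
sets. {\em Discrete Math.} {\bf 6} 255--262.

\bibitem{Le} Lee, H. (2025). On Sidorenko exponents of hypergraphs.
arXiv:2509.08680.

\bibitem{Ly} Lyons, R. (1992). Random walks, capacity and percolation on trees.
{\em Ann. Probab.} {\bf 20} 2043--2088.

\bibitem{NS} Nie, J. and Spiro, S. (2023). Sidorenko hypergraphs and random
Tur\'an numbers. arXiv:2309.12873.

\bibitem{OA} OpenAI (2026). A counterexample to Sidorenko's conjecture.
Preprint, github.com/openai/math.

\bibitem{Pe} Pemantle, R. (1995). Tree-indexed processes. {\em Statist. Sci.}
{\bf 10} 200--213.

\bibitem{PP} Pemantle, R. and Peres, Y. (1994). Domination between trees and
application to an explosion problem. {\em Ann. Probab.} {\bf 22} 180--194.

\bibitem{Si} Sidorenko, A. (1993). A correlation inequality for bipartite
graphs. {\em Graphs Combin.} {\bf 9} 201--204.

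\bibitem{ST} Sleator, D. and Tarjan, R. (1983). A data structure for dynamic
trees. {\em J. Comput. System Sci.} {\bf 26} 362--391.

\bibitem{Sz} Szegedy, B. (2014). An information theoretic approach to
Sidorenko's conjecture. arXiv:1406.6738.

\end{thebibliography}

\end{document}
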